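# Aubry–Mather theory in almost periodic media: rotation numbers, firing maps and gap labelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which basic theorems of Aubry–Mather theory survive for the Frenkel–Kontorova chain in a quasi-periodic or almost periodic medium, without smallness or Diophantine assumptions. The Aubry–Le Daeron theorem on rotation numbers holds in all environments if and only if an explicit integral diverges. When the integral converges, as it does for a sum of two incommensurate cosines, a band of rotation numbers is almost surely forbidden. Outside this band every rotation number occurs and the minimal mean energy is strictly convex. Its corners are labelled by the frequency module, and ground states with a non-resonant rotation number are totally ordered. These ground states can be read as spike trains of a monotone firing map with almost periodic displacement.

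## 1. Introduction

### 1.1 The model

Let $(\omega,t)\mapsto\omega t$ be a minimal, uniquely ergodic flow on a compact metric space $\Omega$ of *environments*, with invariant probability $m$. We consider interactions $h_\omega:\mathbb R^2\to\mathbb R$ such that:

- **(H1)** $h_{\omega t}(x,y)=h_\omega(x+t,y+t)$, and $h$ and its $(x,y)$-derivatives of order at most two are continuous in $(\omega,x,y)$;
- **(H2)** $k_\omega:=-\partial_1\partial_2h_\omega>0$;
- **(H3)** $h_\omega(x,y)/|y-x|\to\infty$ uniformly as $|y-x|\to\infty$.

Put $V(\omega)=h_\omega(0,0)$, and subtract a constant from $h$ so that $\min V=0$. The main example is the quasi-periodic Frenkel–Kontorova model
$$h_\omega(x,y)=\tfrac12(y-x)^2+V(\omega+x\alpha),\qquad \omega\in\mathbb T^\nu,$$
with $V\in C^2$ and $\alpha$ rationally independent. Potentials with two Bohr almost periodic derivatives and quasicrystal potentials are also covered.

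A *ground state* is a sequence $(x_n)_{n\in\mathbb Z}$ each of whose finite segments minimizes $\sum h_\omega(x_n,x_{n+1})$ among segments with the same endpoints and the same number of points. Its *rotation number* is $\lim_{|n|\to\infty}x_n/n$, if the limit exists.

### 1.2 Previous results

For a medium of period one, the work of Aubry–Le Daeron, Mather and Bangert [1, 2, 3] gives three basic facts.

1. Every ground state has a rotation number, and every real number occurs.
2. The ground states with a given irrational rotation number are totally ordered.
3. The minimal mean energy $\beta(\rho)$ is strictly convex, and is differentiable at irrational $\rho$.

Gambaudo, Guiraud and Petite [4] extended the first fact to quasicrystals, where finite patterns repeat exactly. They noted that their method does not cover quasi-periodic potentials, and pointed to "the lack of exact results" in that case.

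Garibaldi, Petite and Thieullen [5] constructed calibrated ground states for the environments in the projected Mather set. In [6] they constructed calibrated ground states and weak KAM solutions under a non-degeneracy condition. They obtained sublinear solutions for linearly repetitive quasicrystals.

KAM and anti-integrable methods give equilibria with prescribed rotation number in perturbative regimes; see [7, 8, 9] and the references in [9]. In the negative direction, Lions and Souganidis [10] showed that correctors need not exist.

Blass and de la Llave [11] asked "what could take the place of the Aubry-Mather theory after the breakdown of KAM theory" in quasi-periodic media. In 2026, An and Su [9] still described this extension as presenting significant challenges. The theorems below settle the status of all three facts.

### 1.3 New results

Set
$$I=\int_\Omega V^{-1/2}\,dm\in(0,\infty].$$

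**Theorem A (rotation numbers).** *There are numbers $\rho_-\le0\le\rho_+$ with the following properties.*

1. *In every environment, each $\rho\notin[\rho_-,\rho_+]$ is the rotation number of a ground state. Every ground state either has such a rotation number, or has all limit points of $x_n/n$ in $[\rho_-,\rho_+]$.*
2. *If $I=\infty$, then $\rho_\pm=0$. In every environment every ground state has a rotation number, and every real number occurs.*
3. *If $I<\infty$, then $\rho_-<0<\rho_+$. For $m$-almost every $\omega$, every ground state has a rotation number, and the set of rotation numbers is exactly $\mathbb R\setminus(\rho_-,\rho_+)$. For a residual set of $\omega$, some ground state has no rotation number.*

Case 2 includes quasicrystals, since there $V$ vanishes somewhere on every orbit. Case 3 holds on $\mathbb T^\nu$, $\nu\ge2$, whenever the minima of $V$ are non-degenerate. An example is $K_1(1-\cos2\pi\omega_1)+K_2(1-\cos2\pi\omega_2)$ with arbitrary $K_1,K_2>0$.

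For $E>0$, call $u:\mathbb R\to\mathbb R$ a *solution at level $E$* in the environment $\omega$ if
$$u(y)=\min_{x\le y}\{u(x)+h_\omega(x,y)+E\}\qquad(y\in\mathbb R).\tag{1}$$
A minimizing $x$ is a *predecessor* of $y$. We shall see that the minimum over all real $x$ is the same, so $u$ is a weak KAM solution.

**Theorem B (the firing map).** *For each $E>0$ there is a continuous $U_E:\Omega\times\mathbb R\to\mathbb R$ such that every $U_E(\omega,\cdot)$ solves (1) and*
$$U_E(\omega,t+s)=U_E(\omega,t)+U_E(\omega t,s).$$
*The least predecessor $P_{E,\omega}(y)$ is nondecreasing in $y$, and $P_{E,\omega}^n(y)/n\to-1/d(E)$. The rate $d(E)$ is independent of $(\omega,y)$, and is continuous and nonincreasing in $E$.*

*If the flow is equicontinuous (the Bohr almost periodic case), then $P_{E,\omega}(y)-y$ is Stepanov $S^p$-almost periodic for every $p\in[1,\infty)$.*

In particular, subtracting the mean slope $c$ of $U_E$ gives, in every environment, a sublinear weak KAM solution for $h_\omega(x,y)-c(y-x)$.

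For continuous $\psi:\Omega\to\mathbb R/\mathbb Z$, a lift of $t\mapsto\psi(\omega t)$ has an asymptotic slope independent of $\omega$. These slopes form Schwartzman's countable group $\Lambda$ [12]. In the main example $\Lambda=\mathbb Z\alpha_1+\dots+\mathbb Z\alpha_\nu$. Call $\rho\neq0$ *resonant* if $q/\rho\in\Lambda$ for some integer $q\ge1$, and let $q(\rho)$ be the least such $q$.

**Theorem C (gap labelling and order).** *For $\rho>\rho_+$, all ground states with rotation number $\rho$, in all environments, have the same mean energy per particle $\beta(\rho)$. Moreover:*

1. *$\beta$ is strictly convex on $(\rho_+,\infty)$.*
2. *$\beta$ is differentiable at every non-resonant $\rho$. At resonant $\rho$ we have $\beta'(\rho^+)-\beta'(\rho^-)\le C/q(\rho)$, with $C$ uniform on compact subsets of $(\rho_+,\infty)$.*
3. *If $\rho$ is non-resonant, exactly one $E$ satisfies $d(E)=1/\rho$. In every environment the solution of (1) at this level is unique up to a constant. The ground states with rotation number $\rho$ are exactly the orbits $x_{n-1}=P_{E,\omega}(x_n)$, and they are totally ordered.*

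The range $\rho<\rho_-$ is covered by passing to $h_\omega(y,x)$, whose ground states are the reversed sequences $(x_{-n})$.

On a torus the resonance condition is sharp. If $q/\rho=j\cdot\alpha$ with $j\in\mathbb Z^\nu$, the potential $1-\cos(2\pi j\cdot\omega)$ gives a periodic model with a corner at $\rho$, by [3]. We make no claim about continuous hull functions or boundedness of $x_n-n\rho$.

### 1.4 Method and credits

Theorem B parallels results of Kasprzak, Nawrocki and Signerska-Rynkowska [13] for integrate-and-fire neurons. They encode a spike train by a monotone firing map of the line and show that its displacement inherits almost periodicity from the input. This replaces the circle map of the periodic theory and yields a firing rate.

We read particle positions as spike times. Then $P$ is the firing map run backwards, and the particle density $d(E)$ is the firing rate. Here the map has to be constructed and may be discontinuous, so Kwapisz's theorem [14], used in [13], does not apply directly. The continuous dependence on $\omega$ behind the almost periodicity is what yields Theorem C.

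The exchange arguments go back to [1]; compare [4, §3]. The isometry in Lemma 7 has a time-periodic analogue in [15]. Section 6 uses a quadratic estimate in the spirit of [3] and Furstenberg's description of circle extensions [16]. Its conclusion parallels Johnson–Moser gap labelling [17]. The integral $I$ is suggested by the integrable equation $\dot x=\sqrt{2(V+E)}$.

## 2. Geodesics

We usually omit $\omega$ and write $V(t)$ for $V(\omega t)$. We call $\omega$ *zero-free* if $V(t)>0$ for all $t$. By minimality, $V$ has infimum zero on every half-line.

Subtract $\int_x^y\partial_2h(t,t)\,dt$ from $h(x,y)$. This preserves (H1)–(H3), ground states and predecessors. It changes $U_E$ by a continuous cocycle and $\beta$ by a linear function. We may therefore assume that
$$h(x,y)=V(x)+Q(x,y),\qquad Q(x,y)=\int_x^y\!\!\int_x^t k(s,t)\,ds\,dt\ge0.$$
The term $Q$ strictly decreases when a step is replaced by a proper sub-step with the same orientation. For $x\le x'$ and $y\le y'$ we have the *exchange identity*
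$$h(x,y')+h(x',y)-h(x,y)-h(x',y')=\iint_{[x,x']\times[y,y']}k.\tag{2}$$

Minimal segments satisfy $\partial_2h(x_{n-1},x_n)+\partial_1h(x_n,x_{n+1})=0$. By (H2), they are determined by two consecutive points.

**Aubry's crossing lemma.** *If $x\ne y$ are ground states, the piecewise linear interpolation of $x_n-y_n$ vanishes at most once, and changes sign if it vanishes.*

*Proof.* If $x_n=y_n$, the equilibrium equations force the two neighbouring differences to have opposite signs. Suppose there are two consecutive zeros, and exchange the points between them. By (2) the total energy does not increase, so both new sequences are minimal. One of them agrees with $x$ on a half-line without being equal to $x$, which is impossible. ∎

For $E\ge0$ and a finite chain, put
$$A_E(x_0,\dots,x_n)=\sum_{i=0}^{n-1}\bigl(h(x_i,x_{i+1})+E\bigr).$$
A chain is *$E$-optimal* if it minimizes $A_E$ among chains with the same endpoints and any number of steps. Optimality is preserved under limits of $E$, $\omega$ and the chain.

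An *$E$-geodesic* is a strictly increasing sequence with $x_n\to\pm\infty$ as $n\to\pm\infty$, all of whose segments are $E$-optimal. Geodesics are ground states.

**Lemma 1.**

*(a) For $E\ge0$, any chain from $a$ to $b>a$ can be replaced by a strictly increasing chain without increasing $A_E$.*

*(b) For $E\ge 0$ in a bounded set there are constants $R,\kappa,K>0$ such that $\kappa\le k\le K$ on $\{|x-y|\le2R\}$, and the steps $\ell_i=x_{i+1}-x_i$ of any strictly increasing $E$-optimal chain satisfy $\ell_i\le R$ and*
$$\kappa(t-x_i)(x_{i+1}-t)\le V(t)+E\quad(x_i<t<x_{i+1}),\qquad V(x_i)+E\le K\ell_{i-1}\ell_i.\tag{3}$$
*If $E>0$ and there are at least two steps, then $\ell_i\ge r:=E/(KR)$.*

*(c) $E$-geodesics exist if $E>0$, and also if $E=0$ and $\omega$ is zero-free.*

*Proof.* (a) Stop the chain when it first reaches $[b,\infty)$ and move that point to $b$. Then keep only the successive strict records. For consecutive records $p<p'$, the old chain pays $V(p)+E$ on leaving $p$. It pays at least $Q(p,p')$ on arriving at $p'$. All its other terms are nonnegative.

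(b) Cutting a step of length $\ell$ into $\lceil\ell\rceil$ equal steps gives action $O(1+\ell)$. So (H3) gives $R$, and compactness gives $\kappa$ and $K$. For $x\le t\le y$, (2) reads
$$h(x,t)+h(t,y)-h(x,y)=V(t)-\iint_{[x,t]\times[t,y]}k.\tag{4}$$
Neither inserting $t$ nor deleting $x_i$ can lower $A_E$. This gives (3).

(c) For $E>0$ each step costs at least $E$. By (a) and compactness, a strictly increasing optimal chain from $-n$ to $n$ exists. Take a limit as $n\to\infty$, using (b).

If $\omega$ is zero-free, (3) bounds the steps from below on each compact set, uniformly in $E\in(0,1]$. Hence, after reindexing, any sequence of $E$-geodesics with $E\to0$ has a subsequence converging to a $0$-geodesic. ∎

## 3. The firing rate

Let $N_x(J)$ be the number of points of $x$ in a bounded interval $J$.

**Lemma 2 (interlacing).** *Let $x$ be an $E$-geodesic and $y$ an $E'$-geodesic in the same environment, with $E\ge E'\ge0$. Then $N_x(J)\le N_y(J)+2$ for every $J$.*

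*Proof.* The interval $J$ meets at most $N_y(J)+1$ cells $[y_n,y_{n+1})$. If the claim fails, some run of cells $[y_p,y_{q+1})$ contains at least $q-p+3$ points of $x$. Choose a shortest such run, and let its points be $x_i,\dots,x_{j+1}$. Then $j-i>q-p$, and each end cell contains at least two points:
$$y_p\le x_i<x_{i+1}<y_{p+1},\qquad y_q\le x_j<x_{j+1}<y_{q+1}.$$
Replace $(x_i,\dots,x_{j+1})$ and $(y_p,\dots,y_{q+1})$ by
$$x'=(x_i,y_{p+1},\dots,y_q,x_{j+1}),\qquad y'=(y_p,x_{i+1},\dots,x_j,y_{q+1}),$$
where $x'=(x_i,x_{j+1})$ if $p=q$.

Two applications of (2) show that the sum of the $h$-terms does not increase. The remaining terms of $A_E+A_{E'}$ change by $-(E-E')(j-i-q+p)\le0$. So $x'$ is also $E$-optimal, and remains so when $x_{i-1}$ is prepended. Its point following $x_{i-1},x_i$ must then be $x_{i+1}$, which is false. ∎

**Proposition 3.** *For $E>0$ there is $d(E)>0$ such that $N_x(J)/|J|\to d(E)$ as $|J|\to\infty$, uniformly over all environments and $E$-geodesics. The function $d$ is continuous and nonincreasing, and $d(E)\to0$ as $E\to\infty$.*

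*Proof.* Fix $T>0$. Taking extrema over the $E$-geodesics in $\omega$, define
$$\overline n_E(\omega)=\max_xN_x([0,T]),\qquad \underline n_E(\omega)=\min_xN_x((0,T)).$$
By Lemma 1 and compactness, $\overline n$ is upper semicontinuous and $\underline n$ is lower semicontinuous in $(E,\omega)$. Both are bounded, locally uniformly in $E$. Lemma 2 gives $\overline n\le\underline n+4$.

For $b-a>T$,
$$\int_a^{b-T}N_x((t,t+T))\,dt\le T\,N_x([a,b])\le\int_{a-T}^bN_x((t,t+T))\,dt.\tag{5}$$
Approximate $\overline n_E$ from above and $\underline n_E$ from below by continuous functions, and use unique ergodicity. The uniform lower and upper limits of $N_x(J)/|J|$ then lie between $T^{-1}\int\underline n_E\,dm$ and $T^{-1}\int\overline n_E\,dm$. Since $T$ is arbitrary, they have a common value $d(E)\ge1/R$, and
$$Td(E)-4\le\int\underline n_E\,dm\le Td(E)\le\int\overline n_E\,dm\le Td(E)+4.\tag{6}$$

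Semicontinuity, Fatou's lemma and (6) give $\limsup_{E'\to E}|d(E')-d(E)|\le4/T$ for every $T$. So $d$ is continuous. It is nonincreasing by Lemma 2. Finally, (4) gives $E\le\iint_{[x_{i-1},x_i]\times[x_i,x_{i+1}]}k$. Hence $x_{i+1}-x_{i-1}\to\infty$ uniformly as $E\to\infty$. ∎

Define
$$d_*=\lim_{E\downarrow0}d(E)\in(0,\infty],\qquad\rho_+=1/d_*.$$
Let $-\rho_-$ be the corresponding number for $h_\omega(y,x)$, which has the same $V$.

## 4. Proof of Theorem A

**Lemma 4.** *Let $x$ be a ground state.*

*(a) If $x$ is strictly increasing and unbounded in both directions, it is an $E$-geodesic for some $E\ge0$.*

*(b) If $\limsup_{|n|\to\infty}x_n/n>\rho_+$, it is an $E$-geodesic for some $E>0$.*

*(c) If $\omega$ is zero-free, $x$ is strictly monotone and unbounded in both directions.*

*Proof.* (a) Fix $j\ge1$. Let $H_n$ be the least value of $A_0$ on nondecreasing $n$-step chains from $x_{-j}$ to $x_j$.

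We claim that $H_n$ is convex in $n$. Let $(z_0,\dots,z_{n+1})$ and $(y_1,\dots,y_n)$ realize $H_{n+1}$ and $H_{n-1}$. Since $z_1\ge y_1$ and $z_n\le y_n$, some $i$ with $1\le i<n$ has $z_i\ge y_i$ and $z_{i+1}\le y_{i+1}$. Exchanging the tails after $i$ gives two nondecreasing $n$-step chains. By (2), $2H_n\le H_{n+1}+H_{n-1}$.

So the real numbers $E$ for which $(x_{-j},\dots,x_j)$ minimizes $A_E$ among nondecreasing chains form a nonempty compact interval. These intervals decrease with $j$, and have a common point $E$. If $E<0$, inserting many copies of a point $t$ with $V(t)+E<0$ lowers the action. Hence $E\ge0$, and Lemma 1(a) finishes the proof.

(b) Suppose the upper limit is attained as $n\to+\infty$; the other case is symmetric. Choose $E>0$ with $1/d(E)$ below it, and an $E$-geodesic $y$.

Given $j$, reindex $y$ so that $y_j<x_j\le y_{j+1}$. We have $x_n>y_n$ for $n=j$ and for infinitely many $n>j$. By the crossing lemma this holds for all $n\ge j$. Thus $x_{j+1}>x_j$ and $x_{j+2}-x_j\ge r$.

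As $j$ is arbitrary, (a) shows that $x$ is an $E'$-geodesic. Lemma 2 excludes $E'\le E$.

(c) Apply the crossing lemma to $x$ and its index shift. Each tail of $x$ is eventually monotone. If a tail converged to $p$, we could choose $z$ with $V(z)<V(p)/2$ and lower the energy by moving a long block of points to $z$. So both tails diverge.

Suppose both tend to $+\infty$, and let $p=\min x_n$. Choose $z>p$ with $V(z)=\min_{[p,z]}V$. Replacing $x_n$ by $\max(x_n,z)$ changes finitely many points. It increases no $V$-term or $Q$-term, and strictly decreases some $Q$-term. This is a contradiction, and the case of $-\infty$ is symmetric.

Hence $x_{n+1}-x_n$ has the same sign in both tails. By the crossing lemma it has that sign everywhere. ∎

**Lemma 5.** *There is a constant $C$ with the following property. Let $x$ be an $E$-geodesic, where either $0<E\le1$, or $E=0$ and $\omega$ is zero-free. Then for every $J$,*
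$$C^{-1}\int_J\frac{dt}{\sqrt{V(t)+E}}-1\le N_x(J)\le C\int_J\frac{dt}{\sqrt{V(t)+E}}+2.$$

*Proof.* Put $g=\sqrt{V+E}$. Since $V\ge0$ and $V''$ is bounded, Taylor's formula gives $V'^2\le2\|V''\|_\infty V$. So $g$ is $L$-Lipschitz, with $L$ independent of $E$ and $\omega$.

The first inequality in (3) gives $\int_{x_i}^{x_{i+1}}g^{-1}\le\pi/\sqrt\kappa$. By the second, one of the steps adjacent to $x_i$ has length at least $g(x_i)/\sqrt K$. Within that distance of $x_i$ we have $g\le g(x_i)(1+L/\sqrt K)$. Hence $\int_{x_{i-1}}^{x_{i+1}}g^{-1}\ge1/(\sqrt K+L)$. Now sum over $i$. ∎

Lemma 5 and monotone convergence give $C^{-1}I\le d_*\le CI$. Thus $\rho_+=0$ exactly when $I=\infty$, and the same holds for $\rho_-$.

**Part 1.** By Proposition 3, $1/d$ takes every value in $(\rho_+,\infty)$. Lemma 1(c) supplies the ground states, and Lemma 4(b) gives the alternative. Negative rotation numbers are treated by reversal.

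**Part 2.** It remains to realize $\rho=0$. If $V(z)=0$ for some $z$, the constant sequence $z$ is a ground state, since $h\ge0$. Otherwise a $0$-geodesic exists. By Lemma 2 its lower density is at least $d_*=\infty$, so its rotation number is zero.

**Part 3, almost every environment.** Let $I<\infty$. Since $\sqrt V$ is Lipschitz along orbits, $V^{-1/2}$ is not integrable on either side of a zero. By Fubini's theorem, almost every $\omega$ is zero-free.

For such $\omega$, Lemma 4 shows that every ground state is a geodesic, possibly after reversal. It therefore suffices to prove that, almost surely, all $0$-geodesics have density $d_*$ on both half-lines. Lemma 2 gives the lower bound.

For the upper bound, fix $T$ and set $f=\liminf_{j\to\infty}\overline n_{1/j}$. By (6) and Fatou's lemma, $\int f\,dm\le Td_*+4$.

For zero-free $\omega$, take a limit of $(1/j)$-geodesics along a subsequence realizing $f(\omega)$. This is a $0$-geodesic $x$ with $N_x((0,T))\le f(\omega)$. By Lemma 2, applied in each environment $\omega t$, every $0$-geodesic $y$ satisfies
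$$N_y((t,t+T))\le f(\omega t)+2\qquad(t\in\mathbb R).$$
By (5) and Birkhoff's theorem, its upper density on either half-line is almost surely at most $d_*+6/T$. Let $T\to\infty$ through the integers.

**Part 3, generic environments.** The zero-free environments form a $G_\delta$ set. It is dense because $m$ has full support.

The function $a_T(\omega)=T^{-1}\int_0^TV(\omega t)^{-1/2}dt$ is continuous with values in $(0,\infty]$. Indeed, it is infinite exactly when $V$ has a zero in $[0,T]$, and at such points Fatou's lemma gives continuity. So the sets
$$\bigcup_{T>j}\{a_T>j\},\qquad\bigcup_{T>j}\{a_T<I+1\}\qquad(j\in\mathbb N)$$
are open. The first contains the backward orbit of a zero of $V$, and the second has full measure. Both are therefore dense.

For a residual set of zero-free $\omega$ we thus have $\limsup a_T=\infty$ and $\liminf a_T<\infty$. By Lemma 5, the same holds for $N_y([0,T])/T$, for any $0$-geodesic $y$. So $y$ has no rotation number. ∎

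## 5. Proof of Theorem B

Fix $E>0$, and let $\mathcal S_\omega$ be the set of solutions of (1). For $u\in\mathcal S_\omega$ define the *defect*
$$e_u(x,y)=h(x,y)+E-u(y)+u(x).$$
A chain is *calibrated* by $u$ if all its steps have defect zero.

**Lemma 6.**

*(a) Every predecessor of $y$ lies in $[y-R,y-r]$. Solutions are uniformly Lipschitz, and $e_u\ge0$ on all of $\mathbb R^2$.*

*(b) Locally uniform limits of solutions in convergent environments are solutions. So is the pointwise infimum of any nonempty family in $\mathcal S_\omega$ that is bounded below at $0$.*

*(c) Every solution calibrates an $E$-geodesic, and every $E$-geodesic is calibrated by a solution.*

*Proof.* (a) A predecessor $x$ of $y$ satisfies $x<y$, because $h(y,y)+E>0$. Iterated predecessors form a calibrated chain. It is optimal among increasing chains, hence $E$-optimal, and Lemma 1(b) bounds its steps.

For $y'\ge x$ we have $u(y')-u(y)\le h(x,y')-h(x,y)$. Taking $|y'-y|\le r$ gives a uniform Lipschitz bound. Taking $y'\in[y-r,y]$ shows that $u$ is nondecreasing. Hence $e_u(x,y)\ge E$ when $x>y$.

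(b) Both operations preserve the Lipschitz bound, the inequality $e_u\ge0$, and the identity
$$u(y)=\min_{x\in[y-R,y-r]}\{u(x)+h(x,y)+E\}.$$

(c) For the first claim, take a limit of chains of predecessors of points $y\to+\infty$.

For the second, let $S(a,y)$ be the least value of $A_E$ from $a$ to $y$. For $y>a+R$,
$$S(a,y)=\min_{a<x\le y}\{S(a,x)+h(x,y)+E\},$$
with a minimizer in $[y-R,y-r]$. The Lipschitz bound of (a) therefore applies. If $x$ is a geodesic, a subsequence of $S(x_{-n},\cdot)-S(x_{-n},x_0)$ converges to a solution calibrating $x$. ∎

**Lemma 7 (rigidity).** *For $u,v\in\mathcal S_\omega$, the number $D(u,v)=\sup(u-v)$ is finite, and is attained in every closed interval of length $R$. The space $F_\omega=\mathcal S_\omega/\mathbb R$ is compact for the metric $D(u,v)+D(v,u)$.*

*Proof.* If $x$ is a $v$-predecessor of $y$, then $(u-v)(y)\le(u-v)(x)$. Iterating gives
$$\max_{[t-R,t]}(u-v)=\sup_{[t-R,\infty)}(u-v)\ \uparrow\ D(u,v)\qquad(t\to-\infty).\tag{7}$$
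The same holds for $v-u$. The oscillation of $u-v$ on these windows is uniformly bounded, so $u-v$ is bounded.

By (7), finitely many elements of $F_\omega$ at mutual distances greater than $\varepsilon$ remain so on a single window far to the left. By Arzelà–Ascoli, their number is bounded in terms of $\varepsilon$. So $F_\omega$ is totally bounded. It is complete by Lemma 6(b), hence compact.

Suppose $\omega t_n\to\omega'$, and fix $u_0\in\mathcal S_\omega$. The space $\mathcal S_\omega$ is separable for the uniform distance. A diagonal argument gives a subsequence along which
$$Gu=\lim_n\bigl(u(\cdot+t_n)-u_0(t_n)\bigr)\in\mathcal S_{\omega'}$$
exists locally uniformly for all $u\in\mathcal S_\omega$. We call such a map $G$ a *transport*. It commutes with adding constants.

By minimality we can take $\omega'=\omega$ and $t_n\to-\infty$. Then (7) gives
$$\max_{[t-R,t]}(Gu-Gv)=D(u,v)\qquad\text{for every }t.$$
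Thus $G$ induces an isometry of the compact space $F_\omega$ into itself, and such an isometry is onto. Every pair of solutions therefore has the form $(Gu,Gv)$. This proves the remaining claim. ∎

By Lemma 7, *every* transport preserves $D$. By minimality there are transports between any two environments. Composing $G:\mathcal S_\omega\to\mathcal S_{\omega'}$ with a transport in the opposite direction gives an isometry of $F_{\omega'}$ into itself. Hence every transport is a bijection.

**Lemma 8 (a canonical solution).** *There is $u_*\in\mathcal S_\omega$ that is fixed, up to a constant, by every bijection $\Gamma$ of $\mathcal S_\omega$ that preserves $D$ and commutes with adding constants.*

*Proof.* Identify $F_\omega$ with the solutions vanishing at $0$. Its isometry group is compact, so it preserves a probability measure $\lambda$ on $F_\omega$. Put
$$\phi(u)=\int D(u,v)\,d\lambda(v),\qquad u_*=\inf\{u\in\mathcal S_\omega:\phi(u)=0\}.$$
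We have $\phi(u+a)=\phi(u)+a$, and $\phi$ is bounded on $F_\omega$. By Lemma 6(b), $u_*$ is a solution.

The map $v\mapsto\Gamma v-(\Gamma v)(0)$ preserves $\lambda$. Hence $\phi(\Gamma u)=\phi(u)+a$, where $a=\int(\Gamma v)(0)\,d\lambda(v)$.

Since $u\le v$ is equivalent to $D(u,v)\le0$, the map $\Gamma$ is an order isomorphism. It sends the greatest lower bound of $\{\phi=0\}$ to that of $\{\phi=a\}$. That is, $\Gamma u_*=u_*+a$. ∎

**Construction of $U_E$.** Fix $\omega_0$ and its canonical solution $u_*$. Let $X\subset\Omega\times C(\mathbb R)$ be the closure, for locally uniform convergence, of
$$\{(\omega_0t,\ u_*(\cdot+t)-u_*(t)):t\in\mathbb R\}.$$
This set is compact and invariant, and it projects onto $\Omega$.

If $(\omega,v)$ and $(\omega,v')$ lie in $X$, then $v=Gu_*$ and $v'=G'u_*$ for some transports $G,G'$. Lemma 8, applied to $G^{-1}G'$, shows that $v-v'$ is constant. Both vanish at $0$, so $v=v'$. Thus $X$ is the graph of a continuous map $\omega\mapsto U_E(\omega,\cdot)$. Its invariance is the cocycle identity.

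**The firing map.** By (2) and $e_u\ge0$,
$$e_u(x,y')+e_u(x',y)\ge\iint_{[x,x']\times[y,y']}k\qquad(x\le x',\ y\le y').\tag{8}$$
So if $y<y'$, no predecessor of $y$ exceeds a predecessor of $y'$. Hence $P=P_{E,\omega}$ is nondecreasing, and the predecessor is unique for all but countably many $y$.

Let $x$ be a geodesic calibrated by $U_E(\omega,\cdot)$. The chain $(P(x_n),x_n,x_{n+1})$ is calibrated, hence minimal, so
$$P(x_n)=x_{n-1}.\tag{9}$$
If $x_j\le y\le x_{j+1}$, then $x_{j-n}\le P^n(y)\le x_{j+1-n}$. Proposition 3 now gives $P^n(y)/n\to-1/d(E)$.

If $\omega_n\to\omega$, every limit point of $P_{E,\omega_n}(y)$ is a predecessor of $y$ for $U_E(\omega,\cdot)$. By bounded convergence, the displacement $\Psi_\omega(y)=P_{E,\omega}(y)-y$ depends continuously on $\omega$ in $L^p(0,1)$. Also $\Psi_{\omega t}=\Psi_\omega(\cdot+t)$.

For an equicontinuous flow and any $\eta>0$, the numbers $\tau$ with $\sup_\omega\operatorname{dist}(\omega\tau,\omega)<\eta$ form a relatively dense set. For small $\eta$ they all satisfy $\sup_t\|\Psi_\omega(\cdot+\tau)-\Psi_\omega\|_{L^p(t,t+1)}<\varepsilon$. This is Stepanov almost periodicity. ∎

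## 6. Proof of Theorem C

All constants in this section are uniform for levels in a compact subset of $(0,\infty)$.

### 6.1 Strict convexity

By unique ergodicity, $U_E(\omega,t)/t\to c(E):=\int U_E(\omega,1)\,dm$ uniformly. By Lemma 7, every solution at level $E$ has this slope.

Let $x$ be a ground state with rotation number $\rho>\rho_+$. By Lemma 4(b) it is an $E$-geodesic, with $E$ in the compact interval
$$\mathcal E(\rho)=\{E>0:d(E)=1/\rho\}.$$
By Lemma 6(c), an $E$-geodesic has mean energy $c(E)/d(E)-E$. Since the defect of $U_{E'}$ is nonnegative, this is at least $c(E')/d(E)-E'$. Therefore
$$c(E')\le c(E)+(E'-E)\,d(E)\qquad(E,E'>0).\tag{10}$$
As $d$ is continuous, $c$ is concave and $c'=d>0$. It follows that
$$\beta(\rho)=\max_{E>0}\{\rho\,c(E)-E\},$$
and that the maximum is attained exactly on $\mathcal E(\rho)$.

Thus $\beta$ is convex, with subdifferential $c(\mathcal E(\rho))$ at $\rho$. These sets are disjoint for different $\rho$, because $c$ is strictly increasing. This proves Part 1. It also gives
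$$\beta'(\rho^+)-\beta'(\rho^-)=|\mathcal E(\rho)|/\rho.\tag{11}$$

### 6.2 Gap labelling

**Lemma 9.** *Let a geodesic $x$ be calibrated by two solutions $u,v$, possibly at different levels, and put $w=v-u$. Then*
$$|w(y)-w(x_n)|\le C_0|y-x_n|^2\qquad(|y-x_n|\le R).$$

*Proof.* Calibration and nonnegativity of the defects give
$$v(y)-v(x_n)\le h(x_{n-1},y)-h(x_{n-1},x_n),\qquad u(x_n)-u(y)\le h(y,x_{n+1})-h(x_n,x_{n+1}).$$
The sum of the right sides vanishes at $y=x_n$, and so does its derivative. Apply Taylor's formula, and then interchange $u$ and $v$. ∎

Suppose $\mathcal E(\rho)=[E_1,E_2]$ with $\delta=E_2-E_1>0$. The continuous cocycle
$$W=(U_{E_2}-U_{E_1})/\delta$$
has mean slope $1/\rho$, since $c'=1/\rho$ on $[E_1,E_2]$.

Let $x$ be a geodesic calibrated by $U_{E_1}$. The $U_{E_2}$-defect of its $i$th step is
$$\delta\bigl(1-W(\omega,x_{i+1})+W(\omega,x_i)\bigr)\ge0.$$
The sum over $0\le i<n$ is $o(n)$. So there are arbitrarily long blocks with arbitrarily small total defect. Translate their middle points to the origin and pass to a limit. By continuity of the two cocycles we obtain, in some environment, a geodesic calibrated by both.

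Along any such *doubly calibrated* geodesic, $W$ increases by exactly $1$ per step, like the accumulated input of a perfect integrator between spikes. Hence
$$\mathcal K=\{(\omega,\,W(\omega,x_0)\bmod1):x\text{ is doubly calibrated in }\omega\}\subset\Omega\times\mathbb T$$
is nonempty, and in its definition we may take $x_0\in[0,R]$. So $\mathcal K$ is compact. It is invariant under the continuous flow
$$(\omega,\theta)t=(\omega t,\ \theta-W(\omega,t)).$$

Let $Z\subset\mathcal K$ be a minimal set; it projects onto $\Omega$. Let $H\subset\mathbb T$ be the closed group of fibre rotations preserving $Z$. Rotations commute with the flow, so each rotated copy of $Z$ either equals $Z$ or is disjoint from it. Every fibre of $Z$ is therefore a coset of $H$.

Suppose $H$ contains the subgroup of order $q\ge2$, and fix $\omega$. Then there are $a_1,\dots,a_q\in[0,R]$, each on a doubly calibrated geodesic, with
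$$|W(\omega,a_i)-W(\omega,a_j)|\ge1/q\qquad(i\ne j).$$
Two of these points lie within $R/(q-1)$ of each other. Lemma 9 gives
$$\delta\le\frac{C_0R^2q}{(q-1)^2}\le\frac{4C_0R^2}{q}.\tag{12}$$
In particular $H\ne\mathbb T$, so $H$ is finite, of some order $q$.

The formula $\psi(\omega)=-q\theta$ for $(\omega,\theta)\in Z$ defines a map $\Omega\to\mathbb T$. It is continuous because its graph is compact. It satisfies
$$\psi(\omega t)=\psi(\omega)+qW(\omega,t).$$
Hence $q/\rho\in\Lambda$. So $\rho$ is resonant and $q\ge q(\rho)$.

Part 2 now follows from (11) and (12). When $q=1$ we only need that $|\mathcal E(\rho)|$ is locally bounded, which holds by Proposition 3.

### 6.3 Uniqueness and order

Let $\rho$ be non-resonant, so that $\mathcal E(\rho)=\{E\}$. Let $u,v$ be solutions at level $E$ in the same environment. Put $w=v-u$ and $\Delta=\max w-\min w$. We show that $\Delta=0$.

**Step 1: two extreme geodesics.** We have
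$$w(y)-w(x)=e_u(x,y)-e_v(x,y).\tag{13}$$
If $w(y)=\max w$ and $x$ is a $u$-predecessor of $y$, then (13) forces $w(x)=\max w$ and $e_v(x,y)=0$. By Lemma 7 there are arbitrarily large such $y$. A limit of their predecessor chains is a geodesic $a^+$, calibrated by $u$ and $v$, on which $w=\max w$. In the same way, $v$-predecessors give a geodesic $a^-$, calibrated by both, on which $w=\min w$.

**Step 2: a nearby level has small defect.** Take $E'\in[E/2,2E]$ with $E'\ne E$. Then $\varepsilon=|d(E')-d(E)|>0$. Let $x$ be an $E'$-geodesic, and put
$$e_i=e_u(x_i,x_{i+1})+e_v(x_i,x_{i+1}).$$
By (10), as $T\to\infty$,
$$\sum_{0\le x_i\le T}e_i=2T\bigl[c(E')+(E-E')d(E')-c(E)\bigr]+o(T)\le2T|E-E'|\,\varepsilon+o(T).\tag{14}$$

**Step 3: nested steps.** Let $a$ be $a^+$ or $a^-$. Suppose that one of the steps $[x_i,x_{i+1}]$ and $[a_j,a_{j+1}]$ contains the other. By (8),
$$e_i\ge\kappa\,|x_i-a_j|\,|x_{i+1}-a_{j+1}|.$$
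So one of these two distances has square at most $e_i/\kappa$. By (13), $|w(x_{i+1})-w(x_i)|\le e_i$. Lemma 9 therefore gives
$$|w(x_i)-w(a_j)|\le(1+C_0/\kappa)\,e_i.\tag{15}$$

**Step 4: counting nested steps.** The function $t\mapsto N_x((0,t])-N_{a^+}((0,t])$ has jumps $\pm1$, and its absolute value is $\varepsilon t+o(t)$. So $(0,T]$ contains at least $\varepsilon T/4-o(T)$ disjoint intervals $J$ with $|N_x(J)-N_{a^+}(J)|=4$. By Lemma 2, each also satisfies $|N_x(J)-N_{a^-}(J)|\ge2$.

If the counts of two sequences in $J$ differ by at least two, then $J$ contains a step of one that lies inside a step of the other. Hence, among the steps of $x$ meeting $J$, one is nested with a step of $a^+$ and one with a step of $a^-$. By (13) and (15),
$$\Delta\le(3+2C_0/\kappa)\sum_{i:\ [x_i,x_{i+1}]\cap J\ne\emptyset}e_i.$$

Each $J$ has length at least $3r$, so a step of $x$ meets boundedly many of these intervals. Summing over $J$, using (14), and letting $T\to\infty$ gives
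$$\varepsilon\Delta\le C\varepsilon|E-E'|,$$
with $C$ independent of $E'$. Divide by $\varepsilon$ and let $E'\to E$. Thus $\Delta=0$.

**Conclusion.** Every ground state with rotation number $\rho$ is an $E$-geodesic. By Lemma 6(c) and uniqueness, it is calibrated by $U_E(\omega,\cdot)$. By (9) it is an orbit of $P_{E,\omega}$. Conversely, every bi-infinite orbit is calibrated, hence is an $E$-geodesic.

If two such orbits $x,y$ agree at one index, they agree at the preceding one, so they coincide. Otherwise, monotonicity of $P_{E,\omega}$ shows that $x_n-y_n$ and $x_{n-1}-y_{n-1}$ have the same sign for every $n$. So the ground states are totally ordered. ∎
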